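\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newtheorem*{main}{Main~Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mbar}{\overline{M}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ev}{\operatorname{ev}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Cotangent line bundles in genus one]{Euler characteristics of
cotangent line bundles on $\mbar_{1,n}$ without Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give a short proof of Y.-P.~Lee's theorem that the numbers
$\chi(\mbar_{1,n},\h^{d}\otimes L_1^{d_1}\otimes\cdots\otimes L_n^{d_n})$
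can be computed effectively for all integers $d,d_i$. Here $\h$ is the Hodge
bundle and the $L_i$ are the cotangent line bundles. One elementary relation
in $K$-theory takes the place of the orbifold Riemann--Roch formula.
The resulting recursion can be solved in closed form.
\end{abstract}

\maketitle

\section{Introduction}

This note returns to a computation of Y.-P.~Lee \cite{L2}. It belongs to
his program of finding a $K$-theoretic counterpart of Witten--Kontsevich
theory, where integrals of the classes $c_1(L_i)$ over $\mbar_{g,n}$ give way
to Euler characteristics of the line bundles $L_i$ themselves. Genus zero was
settled in \cite{L1}. In genus one the Hodge line bundle $\h$ enters, and the
numbers in question are
\begin{equation}\label{e:goal}
 \chi\bigl(\mbar_{1,n},\h^{d}\otimes L_1^{d_1}\otimes\cdots\otimes
 L_n^{d_n}\bigr),\qquad d,d_1,\dots,d_n\in\zz .
\end{equation}
The main theorem of \cite{L2} is an effective scheme for computing them.

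The proof in \cite{L2} rests on Kawasaki's Riemann--Roch formula \cite{Ka}.
So does its revision by Lee and Qu \cite{LQ}, which is stated for
$d\le0\le d_i$. One lists the twisted sectors of $\mbar_{1,n}$, finds their
normal bundles, and evaluates their contributions, with special calculations
for $n=2,3,4$. The other signs of the exponents are reached in \cite{L2} by
re-expanding rational functions. Tang's later formula for the genus one
potential \cite{T1} is also derived from Kawasaki's theorem; see \cite{T2}
for a permutation-equivariant version.

We replace this analysis by the relation
\begin{equation}\label{e:key}
 (L_j-\h)\prod_{i=1}^n(L_i-1)=0\qquad\text{in }K(\mbar_{1,n}),
 \quad 1\le j\le n .
\end{equation}
It holds because the first factor is supported on curves with a rational
tail, and the product vanishes there for dimension reasons. The scheme then
has three steps.

\textbf{First step:} Split off the part of the given class that is divisible
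by $\prod_i(L_i-1)$. Relation \eqref{e:key} and the dilaton equation move
this part directly to $\mbar_{1,1}$ (Corollary~\ref{c:top}).

\textbf{Second step:} Each remaining term omits some $L_i$. The string
equation moves it to $\mbar_{1,n-1}$ (Proposition~\ref{p:forget}).

\textbf{Third step:} On $\mbar_{1,1}$, count monomials in two variables
(Proposition~\ref{p:initial}).

The argument treats all $n$ and all signs of the exponents alike. It uses
no Riemann--Roch formula and no information about automorphisms of pointed
curves beyond the presentation of $\mbar_{1,1}$. All the arithmetic is done
in $\zz$.

Several ingredients come from earlier work. The three-step outline and the
use of $\prod_i(L_i-1)$ are from \cite{L2}. The dimension count on rational
tails appears in \cite{L2,LQ}, where it discards some of the twisted sectors.
The comparison of $L_j$ with $\h$ is the one behind the genus one
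topological recursion relation \cite[\S4]{Ge}. The $K$-theoretic string and
dilaton equations are due to Lee \cite{L2,L3}; we reprove them in the
divided difference form found in \cite{T2,ACHL}. What we add is relation
\eqref{e:key}, and the observation that with it the dilaton equation
accounts for all the orbifold contributions.

Section~2 fixes notation. Sections~3 and~4 carry out the second and third
steps, and Section~5 carries out the first and concludes. The appendix, which
the proof does not need, gives a closed formula for the generating function,
a problem left open in \cite{L2,LQ}. Explicit potentials through genus two
are announced in \cite{ACHL} as forthcoming work of Chou, which we have not
seen.

\section{Generalities on $K$-theory and $\mbar_{1,n}$}

We work over $\cc$, and $\mbar_{1,n}$ is the moduli stack. We write $K(X)$
for the Grothendieck group of coherent sheaves on $X$, and
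$f_*=\sum_j(-1)^jR^jf_*$ for proper pushforward. Vector bundles act on
$K(X)$ by tensor product. A Laurent polynomial in line bundles defines an
element of $K(X)$ by acting on $1=\so_X$. For a line bundle $M$ and an
effective Cartier divisor $D$ we have
\begin{equation}\label{e:div}
 M-M(-D)=M|_D\qquad\text{in }K(X).
\end{equation}
The following lemma is well known.

\begin{lemma}
If $M_1,\dots,M_r$ are line bundles on a projective variety $Y$ and
$r>\dim Y$, then $\prod_i(M_i-1)=0$ in the Grothendieck ring of vector
bundles on $Y$.
\end{lemma}

\begin{proof}
Write $M_i=A\otimes B^{-1}$ with $A,B$ very ample. Then
$M_i-1=A\bigl((1-A^{-1})-(1-B^{-1})\bigr)$. So it suffices to show that
$\prod_{i=1}^r(1-A_i^{-1})=0$ for very ample $A_i$. General sections of
$A_1,\dots,A_r$ have no common zero, so their Koszul complex is exact. Its
class is this product.
\end{proof}

We use three standard facts about the moduli stacks, which are smooth, proper
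and irreducible. See \cite{Kn,ACG} for (a) and (b), and \cite{De} for (c).

\smallskip
(a) The forgetful map $\pi:\mbar_{1,n+1}\to\mbar_{1,n}$ is the universal
curve. Let $\omega$ be its dualizing sheaf, and let
$\sigma_1,\dots,\sigma_n$ be its sections, with disjoint images $D_i$.
The Hodge bundle $\h=R^0\pi_*\omega$ is a line bundle with fibers
$H^0(C,\omega_C)$, and it is compatible with pullback by $\pi$. When both
spaces are in play, we write $l_i=\sigma_i^*\omega$ for the cotangent lines
of the base. Then
\[
 L_i=(\pi^*l_i)(D_i)\quad(i\le n),\qquad
 L_{n+1}=\omega(D_1+\dots+D_n).
\]

(b) The curves with a separating node form the union of irreducible divisors
\[
 \Delta_S\cong\mbar_{0,S\cup\{\bullet\}}\times\mbar_{1,S^c\cup\{\bullet\}},
 \qquad S\subset\{1,\dots,n\},\quad |S|\ge2 .
\]
The first factor is a projective variety of dimension $|S|-2$. For $i\in S$,
the bundle $L_i|_{\Delta_S}$ is pulled back from that factor.

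(c) The Weierstrass form identifies $\mbar_{1,1}$ with
$[(\cc^2\setminus0)/\cc^*]$, where the coordinates have weights $4$ and $6$.
Both $\h$ and $L_1$ become $\so(1)$.

\smallskip
Let $R_n=\zz[h^{\pm1},t_1^{\pm1},\dots,t_n^{\pm1}]$. For $F\in R_n$ put
\[
 F(L)=F(\h,L_1,\dots,L_n),\qquad
 \la F\ra_n=\chi\bigl(\mbar_{1,n},F(L)\bigr).
\]
This number is unchanged when the $t_i$ are permuted. We shall need the
commuting $\zz[h^{\pm1}]$-linear operators on $R_n$
\[
 \partial_iF=\frac{F-F|_{t_i=1}}{t_i-1},
\]
and the Laurent polynomials
\[
 s=1-h^{-1},\qquad
 b_n=(h-1)\prod_{m=1}^{n-1}(h+h^{-1}+m-2)\quad(n\ge1).
\]

\section{Reduction scheme: string and dilaton equations}

\begin{proposition}\label{p:forget}
For $n\ge1$ and $F\in R_n$,
\begin{align}
 \la F\ra_{n+1}
   &=\la(s+\partial_1+\dots+\partial_n)F\ra_n, \label{e:string}\\
 \la(t_{n+1}-1)F\ra_{n+1}
   &=\la(h+h^{-1}+n-2)F\ra_n. \label{e:dilaton}
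\end{align}
\end{proposition}

\begin{proof}
Since $\sigma_i^*\so(D_i)=l_i^{-1}$, fact (a) gives
$\sigma_i^*L_i=\sigma_i^*L_{n+1}=\so$, and $\sigma_i^*L_j=l_j$ for
$j\ne i,n+1$. Hence \eqref{e:div} gives
\begin{equation}\label{e:compare}
 L_i-\pi^*l_i=\sigma_{i*}1,\qquad
 L_{n+1}-\omega=\sum_{i=1}^n\sigma_{i*}1 .
\end{equation}
We claim that
\begin{equation}\label{e:pull}
 F(L)=F(\pi^*l)+\sum_{i=1}^n\sigma_{i*}\bigl((\partial_iF)(l)\bigr).
\end{equation}
Pass from $F(\pi^*l)$ to $F(L)$ by replacing $\pi^*l_i$ with $L_i$, one
index at a time. The $i$-th replacement adds $(L_i-\pi^*l_i)Q$. Here $Q$ is
the Laurent polynomial $(F|_{t_i=u}-F)/(u-t_i)$, evaluated at $u=L_i$, at
$t_j=L_j$ for $j<i$, and at $t_j=\pi^*l_j$ for $j\ge i$. By
\eqref{e:compare} and the projection formula, the added term is
$\sigma_{i*}\sigma_i^*Q$. Pulling back by $\sigma_i$ sets $u=1$ and
$t_j=l_j$ for all $j$, so $\sigma_i^*Q=(\partial_iF)(l)$. This proves
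\eqref{e:pull}.

Serre duality on the fibers gives $\pi_*1=1-\h^{-1}$ and
$\pi_*\omega=\h-1$. Applying $\pi_*$ to \eqref{e:pull} now yields
\eqref{e:string}. For \eqref{e:dilaton}, first multiply \eqref{e:pull} by
$L_{n+1}-1$. This kills the sum, because $\sigma_i^*L_{n+1}=\so$. Then apply
$\pi_*$ and use
\[
 \pi_*(L_{n+1}-1)=(\h-1)+n-(1-\h^{-1}),
\]
which follows from \eqref{e:compare}.
\end{proof}

\section{Reduction scheme: initial data}

\begin{proposition}\label{p:initial}
For $F\in R_1$ we have $\la F\ra_1=\la F|_{t_1=h}\ra_1$. For $d\in\zz$,
\[
 \la h^d\ra_1=\#\{(i,j)\in\zz_{\ge0}^2:4i+6j=d\}
             -\#\{(i,j)\in\zz_{<0}^2:4i+6j=d\}.
\]
\end{proposition}

\begin{proof}
By (c), $L_1\cong\h$, and $H^p(\mbar_{1,1},\h^d)$ is the weight $d$ part of
$H^p(\cc^2\setminus0,\so)$. Use the \v{C}ech cover by $x\ne0$ and $y\ne0$.
The monomials $x^iy^j$ with $i,j\ge0$ form a basis of $H^0$, those with
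$i,j<0$ form a basis of $H^1$, and there is no other cohomology.
\end{proof}

\section{Reduction scheme: the rational tail relation}

\begin{proposition}\label{p:key}
Relation \eqref{e:key} holds for all $1\le j\le n$.
\end{proposition}

\begin{proof}
Evaluating a differential at the $j$-th marked point defines a map
$\h\to L_j$. A genus one curve $C$ with no separating node is smooth or a
cycle of rational curves, so $\omega_C\cong\so_C$. The map is therefore an
isomorphism away from the divisors $\Delta_S$, and
\[
 L_j\cong\h\Bigl(\sum_S m_S\Delta_S\Bigr)
\]
for some integers $m_S\ge0$. Remove these divisors one at a time with
\eqref{e:div}. This writes $L_j-\h$ as a sum of classes $M|_{\Delta_S}$,
where the $M$ are line bundles.

On $\Delta_S$, the product $\prod_{i\in S}(L_i-1)$ has $|S|$ factors and is
pulled back from a projective variety of dimension $|S|-2$. It is zero by the
Lemma. So $\prod_{i=1}^n(L_i-1)$ annihilates every $M|_{\Delta_S}$.
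\end{proof}

\begin{corollary}\label{c:top}
For $G\in R_n$,
\[
 \Bigl\la G\prod_{i=1}^n(t_i-1)\Bigr\ra_n
 =\bigl\la b_n\,G|_{t_1=\dots=t_n=h}\bigr\ra_1 .
\]
\end{corollary}

\begin{proof}
The difference $G-G|_{t_1=\dots=t_n=h}$ lies in the ideal generated by the
$t_j-h$. By Proposition~\ref{p:key}, we may therefore assume that $G$ depends
only on $h$. Now remove the factors $t_n-1,\dots,t_2-1$ in turn by
\eqref{e:dilaton}, and put $t_1=h$ in the last one.
\end{proof}

It remains to split a given $F\in R_n$ into pieces of the two kinds we can
handle. Apply the identity $G=G|_{t_i=1}+(t_i-1)\partial_iG$ for
$i=1,\dots,n$ in succession. The result is
\begin{equation}\label{e:split}
 F=(t_1-1)\cdots(t_n-1)\,\partial_1\cdots\partial_nF+\sum_{i=1}^nF_i,
\end{equation}
where
\[
 F_i=(t_1-1)\cdots(t_{i-1}-1)\,(\partial_1\cdots\partial_{i-1}F)|_{t_i=1}
\]
does not involve $t_i$. We arrive at Lee's theorem, in the following explicit
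form.

\begin{main}
The numbers \eqref{e:goal} can be computed effectively for all $n\ge1$ and
all $d,d_1,\dots,d_n\in\zz$. Namely, Proposition~\ref{p:initial} gives them
for $n=1$, and for $n\ge2$ every $F\in R_n$ satisfies
\[
 \la F\ra_n=
 \bigl\la b_n\,(\partial_1\cdots\partial_nF)|_{t_1=\dots=t_n=h}\bigr\ra_1
 +\sum_{i=1}^n\Bigl\la\Bigl(s+\sum_{j\ne i}\partial_j\Bigr)F_i\Bigr\ra_{n-1}.
\]
In the $i$-th summand, the variables $t_j$ with $j\ne i$ are renumbered
$t_1,\dots,t_{n-1}$.
\end{main}

\begin{proof}
Apply Corollary~\ref{c:top} to the first term of \eqref{e:split}, and
\eqref{e:string} to each $F_i$. The right side of the resulting identity
involves finitely many explicit Laurent polynomials and fewer marked points,
so the recursion terminates. The number \eqref{e:goal} is $\la F\ra_n$ for
$F=h^dt_1^{d_1}\cdots t_n^{d_n}$.
\end{proof}

\begin{remark}
For example, $b_2=h^2-2h+2-h^{-1}$, and $\la b_2\ra_1=2$. In the same way,
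$\chi\bigl(\mbar_{1,n},\prod_i(L_i-1)\bigr)=\la b_n\ra_1$ equals $2,-3,3,1$
for $n=2,3,4,5$. These values agree with the sums over sectors in
\cite[\S2.2]{LQ}. The earlier formulas of \cite{L2} give $1,-1,1$ for
$n=2,3,4$; the contribution of the elliptic involution was corrected in
\cite{LQ}.
\end{remark}

\section*{Appendix: A closed formula}

Here we solve the recursion. The answer is a $K$-theoretic counterpart of
the genus one formula of Dijkgraaf and Witten \cite{DW}. For
$J\subset[n]=\{1,\dots,n\}$ put
\[
 \partial_J=\prod_{j\in J}\partial_j,\qquad
 T_J=s+\sum_{j\in J}\partial_j .
\]
Let $\ev_J:R_n\to\zz[h^{\pm1}]$ set $t_j=h$ for $j\in J$ and $t_i=1$ for
$i\notin J$. With $b_0=s^{-1}$, define
\[
 \Phi_n=\sum_{J\subset[n]}b_{|J|}\,\ev_J\,\partial_J\,T_J\,
 T_{[n]}^{\,n-|J|-1}.
\]
The inverses in the terms $J=\emptyset$ and $J=[n]$ are to be cancelled.
These terms thus mean $\ev_\emptyset T_{[n]}^{\,n-1}$ and
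$b_n\ev_{[n]}\partial_{[n]}$.

\begin{proposition}\label{p:closed}
For all $F\in R_n$ we have $\la F\ra_n=\la\Phi_nF\ra_1$.
\end{proposition}

\begin{proof}
For $n=1$ we have $\Phi_1F=F|_{t_1=h}$. Let $n\ge2$. Both sides are additive
in $F$ and invariant under permutations of the $t_i$. By \eqref{e:split},
there are two cases to consider.

Suppose $F$ does not involve $t_n$. The terms with $n\in J$ vanish, and in the
others $T_{[n]}$ acts as $T_{[n-1]}$. Thus
$\Phi_nF=\Phi_{n-1}T_{[n-1]}F$, and we conclude by \eqref{e:string} and
induction.

Suppose $F=G\prod_i(t_i-1)$, and let $J\ne[n]$. The operator in the $J$-th
term has degree less than $n-|J|$ in the $n-|J|$ operators $\partial_i$,
$i\notin J$. Each of its monomials therefore omits one of them. The
corresponding factor $t_i-1$ survives and is killed by $\ev_J$. Only $J=[n]$
is left, so $\Phi_nF=b_nG|_{t_1=\dots=t_n=h}$, and Corollary~\ref{c:top}
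applies.
\end{proof}

\begin{corollary}
Put $z_i=q_i/(1-q_i)$ and, with the same cancellations as above,
\[
 P_n=\sum_{J\subset[n]}b_{|J|}
 \Bigl(\prod_{j\in J}\frac{q_j}{1-q_jh}\Bigr)
 \Bigl(s+\sum_{j\in J}z_j\Bigr)
 \Bigl(s+\sum_{i=1}^nz_i\Bigr)^{n-|J|-1}.
\]
Then for every $d\in\zz$,
\[
 \chi\Bigl(\mbar_{1,n},\h^d\prod_{i=1}^n\frac1{1-q_iL_i}\Bigr)
 =\Bigl(\prod_{i=1}^n\frac1{1-q_i}\Bigr)\sum_{\zeta^{12}=1}
 \Res_{h=\zeta}\frac{h^{d+9}P_n\,dh}{(h^4-1)(h^6-1)} .
\]
Each factor on the left may be read as $\sum_{k\ge0}q_i^kL_i^k$ or as
$-\sum_{k<0}q_i^kL_i^k$. The rational function on the right is then
expanded at $q_i=0$ or at $q_i=\infty$, respectively.
\end{corollary}

\begin{proof}
In either expansion, $\partial_i$ acts on $1/(1-q_it_i)$ as multiplication by
$z_i$. Hence $\Phi_n$ sends $h^d\prod_i(1-q_it_i)^{-1}$ to
$h^dP_n\prod_i(1-q_i)^{-1}$. Next, for $G\in\zz[h^{\pm1}]$,
\begin{equation}\label{e:res}
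 \la G\ra_1=\sum_{\zeta^{12}=1}\Res_{h=\zeta}
 \frac{G}{(1-h^{-4})(1-h^{-6})}\,\frac{dh}{h}.
\end{equation}
Indeed, $2\pi\sqrt{-1}$ times the right side is the integral over a circle
$|h|>1$ minus the integral over a circle $|h|<1$. For $G=h^d$, these give
the two counts in Proposition~\ref{p:initial}. Apply \eqref{e:res}
coefficientwise. This is legitimate because the expansion of $P_n$ converges
uniformly near $|h|=1$ when each $q_i$ is close to $0$ or to $\infty$.
\end{proof}

\begin{remark}
One checks that $b_5=h^{-4}(h^4-1)(h^6-1)/(h-1)$, and $b_5$ divides $b_n$
for $n\ge5$. For such $n$, inserting Corollary~\ref{c:top} into \eqref{e:res}
leaves at most a simple pole at $h=1$, with residue
$\frac{(n-1)!}{24}G(1,\dots,1)$. This recovers the main term of \cite{L2},
and the absence of orbifold contributions for $n\ge5$.
\end{remark}

\end{document}
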